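\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ho}{\operatorname{Ho}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\Qcoh}{\mathrm{Qcoh}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

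\title{A short proof that twisted complexes enhance\\ the derived category of perfect complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Wei says that the twisted perfect complexes on a p-good cover of a ringed space form a dg-enhancement of the derived category of perfect complexes. We give a short, self-contained proof by constructing the inverse of the sheafification functor. The proof consists of one chain homotopy, a successive approximation in the \v{C}ech degree, and the Yoneda lemma. The same argument treats complexes of arbitrary modules, under weaker hypotheses than Wei's.
\end{abstract}

\tableofcontents

\section{INTRODUCTION}

Perfect complexes, which go back to SGA 6 \cite{SGA6}, are defined by a local condition. It is therefore natural to look for a model of their derived category that is built from local data. The models in question are \emph{dg-enhancements}: pre-triangulated dg-categories whose homotopy category is identified with the given triangulated category.

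The twisted complexes of Toledo and Tong \cite{TT} supply such data. Informally, one takes a bounded complex of vector bundles $E_i$ on each member of an open cover $\cU=\{U_i\}$ of $X$, transition maps on the double intersections, homotopies for the cocycle condition on the triple intersections, and so on. These objects form a dg-category $\Tw_\perf(X)$. Wei \cite{W} attached to each of them a complex of sheaves $\cS\cE$ and proved the two theorems below. The terms are defined in Section \ref{sec:review}.

\begin{theorem}[See Theorem \ref{thm:main}]\label{thm:A}
For a p-good cover, the dg-functor $\cS:\Tw_\perf(X)\to\Qcoh_\perf(X)$ induces an equivalence
\[
\Ho\Tw_\perf(X)\xrightarrow{\ \sim\ } D_\perf(\Qcoh(X)).
\]
\end{theorem}

Here it is understood that direct images from the intersections of the cover preserve quasi-coherence. This is used without comment in \cite[\S\S3.1, 3.3]{W}, where it is the reason that $\cS$ takes values in $\Qcoh(X)$. We record it as convention (Q). Example \ref{ex:sphere} shows that Theorem \ref{thm:A} fails if it is dropped. We prove the second theorem without it.

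\begin{theorem}[See Corollary \ref{cor:modules}]\label{thm:B}
If the cover is p-good and $D_\perf(\Qcoh(X))\to D_\perf(X)$ is an equivalence, then $\cS$ induces an equivalence $\Ho\Tw_\perf(X)\to D_\perf(X)$.
\end{theorem}

Our strategy is to write down the inverse. Restricting a perfect complex $P$ to the $U_i$ gives a twisted complex $\cT P$, which in general does not lie in $\Tw_\perf(X)$. Successive approximation shows that the functor of homotopy classes of maps into $\cT P$ is represented by an object $\cR P$ of $\Ho\Tw_\perf(X)$. Both $\cR\cS\cong\id$ and $\cS\cR\cong\id$ then come from one local fact: $\cS\cE$ is homotopy equivalent to $E_j$ on $U_j$.

This removes several parts of the proof in \cite{W}. There are no separate arguments for fullness, faithfulness and essential surjectivity, and no roofs. We do not construct homotopy inverses of weak equivalences, a step for which \cite{W} refers to a spectral sequence argument in \cite{Bl}. We do not form cones of twisted complexes. The two auxiliary lemmas in Wei's local computation also disappear, because the chain map property that they establish follows from the homotopy formula itself.

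\begin{remark}
The functors $\cS$ and $\cT$ and the maps $f,g,h,\tau,\gamma$ of Section \ref{sec:local} are taken from \cite{W}. The adjunction between $\cT$ and $\cS$ appears, for cohesive modules, in \cite{W2}. Twisted resolutions are due to O'Brian, Toledo and Tong \cite[Proposition 1.2.3]{OTT85}. We run their induction as the usual obstruction argument for Maurer--Cartan elements, cf.\ \cite{GM}. Bressler, Gorokhovsky, Nest and Tsygan \cite[\S2.2]{BGNT} sketched the functoriality of these resolutions, allowing the cover to be refined. The filtration argument and the use of representable functors follow Block's work \cite{Bl} in the Dolbeault setting. Our contribution is the shorter route through these ideas, and everything we need from them is proved below.
\end{remark}

\begin{remark}
Another approach is to identify twisted complexes with a homotopy limit of dg-categories \cite{BHW,AO} and then appeal to descent. Gao and Varolgunes \cite{GV} give an argument of this type for schemes over a field. That approach rests on the homotopy theory of dg-categories and on a descent theorem for derived categories. Neither is needed here.
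\end{remark}

Section \ref{sec:review} fixes the definitions, and Section \ref{sec:proof} contains the whole proof of Theorem \ref{thm:A}. Section \ref{sec:modules} deals with arbitrary $\cO_X$-modules. Appendix \ref{app} discusses convention (Q).

\section{A REVIEW OF THE DEFINITIONS}\label{sec:review}

\subsection{Perfect complexes and p-good covers}

Throughout, $(X,\cO_X)$ is a locally ringed space and $\cU=\{U_i\}$ is a locally finite open cover. For a multi-index $I=(i_0,\dots,i_p)$, with repetitions allowed, $\iota_I:U_I\to X$ denotes the inclusion of $U_{i_0}\cap\dots\cap U_{i_p}$. We write $K(U)$ and $D(U)$ for the homotopy category and the derived category of $\cO_U$-modules, and $\simeq$ for chain homotopy.

A \emph{strictly perfect} complex is a bounded complex of vector bundles, that is, of locally free modules of finite rank. (One may also require the terms to be summands of finite free modules; no proof below changes.) A complex is \emph{perfect} if it is locally isomorphic, in the derived category, to a strictly perfect one. Perfect complexes form a full subcategory $D_\perf(X)$ of $D(X)$.

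Let $\Qcoh_\perf(X)$ be the dg-category of perfect complexes with quasi-coherent terms, and let $D_\perf(\Qcoh(X))$ be the localization of its homotopy category at the quasi-isomorphisms. As perfectness is invariant under quasi-isomorphism, this is a full subcategory of $D(\Qcoh(X))$.

\begin{definition}
The cover $\cU$ is \emph{p-good} if every $U_I$ has the following two properties.
\begin{itemize}
\item[(G1)] Each perfect complex of quasi-coherent sheaves on $U_I$ receives a quasi-isomorphism from a strictly perfect complex.
\item[(G2)] $H^k(U_I,F)=0$ for all $k\ge1$ and all quasi-coherent $F$ on $U_I$.
\end{itemize}
\end{definition}

The convention mentioned in the introduction reads as follows. It is used only in Section \ref{sec:inverse}.
\begin{itemize}
\item[(Q)] If $F$ is quasi-coherent on $U_{i_0}$, then $\iota_{I*}(F|_{U_I})$ is quasi-coherent on $X$.
\end{itemize}

\subsection{Cochains and signs}

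Let $E=(E_i)$ and $F=(F_i)$ be families of graded $\cO_{U_i}$-modules. Define a graded group $C(E,F)$ and a graded sheaf $\cS E$ by
\[
C(E,F)^n=\prod_{p\ge0}\ \prod_{I=(i_0,\dots,i_p)}\Hom^{n-p}_{U_I}(E_{i_p},F_{i_0}),
\qquad
(\cS E)^n=\prod_{p\ge0}\ \prod_{I=(i_0,\dots,i_p)}\iota_{I*}\bigl(E^{n-p}_{i_0}|_{U_I}\bigr).
\]
We call $p$ the \emph{\v{C}ech degree}, and write $u^{(p)}\in C^{(p)}(E,F)$ for the part of $u$ of \v{C}ech degree $p$. Suppose that $u$ has \v{C}ech degree $p$ and total degree $|u|=p+q$, and that $v$ has \v{C}ech degree $r$. Their product is
\[
(uv)_{i_0\dots i_{p+r}}=(-1)^{qr}\,u_{i_0\dots i_p}\,v_{i_p\dots i_{p+r}}.
\]
The same formula defines a section $uc$ of $\cS F$ for each section $c$ of $\cS E$. Finally, put
\[
(\delta u)_{i_0\dots i_p}=\sum_{k=1}^{p-1}(-1)^k u_{i_0\dots\widehat{i_k}\dots i_p},
\qquad
(\delta c)_{i_0\dots i_p}=\sum_{k=1}^{p}(-1)^k c_{i_0\dots\widehat{i_k}\dots i_p}.
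\]
This is the standard formalism of \cite[\S1]{OTT81}. The products are associative, $\delta^2=0$, and $\delta$ obeys the Leibniz rule for the total degree.

\subsection{Twisted complexes and the functors $\cS$ and $\cT$}

\begin{definition}
A \emph{twisted complex} is a pair $\cE=(E,a)$ with $a\in C(E,E)^1$ and
\[
\delta a+aa=0,
\]
such that each endomorphism $a_{ii}$ of the complex $(E_i,a_i)$ is homotopic to the identity. It is a \emph{twisted perfect complex} if every $(E_i,a_i)$ is strictly perfect. The morphisms from $\cE$ to $\cF=(F,b)$ form the complex $C(E,F)$ with differential
\[
du=\delta u+bu-(-1)^{|u|}ua.
\]
This defines dg-categories $\Tw_\perf(X)\subset\Tw(X)$. We write $[\cE,\cF]=H^0(C(E,F),d)$.
\end{definition}

The \emph{sheafification} $\cS\cE$ is the graded sheaf $\cS E$ with differential $Dc=\delta c+ac$, and $\cS u$ is the map $c\mapsto uc$. For a complex $P$ of $\cO_X$-modules, $\cT P$ is the twisted complex with $E_i=P|_{U_i}$, $a_i=d_P$, $a_{ij}=\id$, and no higher components. On morphisms, $\cT$ restricts to the $U_i$ and places the result in \v{C}ech degree $0$. Both $\cS$ and $\cT$ are dg-functors, and $\cS\cT P$ is the product total complex of the usual sheaf \v{C}ech complex of $P$.

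\section{THE PROOF OF THE DG-ENHANCEMENT THEOREM}\label{sec:proof}

\subsection{The local form of the sheafification}\label{sec:local}

\begin{lemma}\label{lem:local}
For every twisted complex $\cE$ and every $j$, the projection $f:\cS\cE|_{U_j}\to E_j$, $c\mapsto c_j$, is a homotopy equivalence.
\end{lemma}

\begin{proof}
The map $f$ is surjective, and it is a chain map because $(Dc)_j=a_jc_j$. Inside $U_j$ the sets $U_I$ and $U_{Ij}$ agree, so for $I=(i_0,\dots,i_p)$ we may define
\[
(hc)_I=(-1)^p c_{Ij},\qquad (ge)_I=(-1)^p a_{Ij}\,e\qquad(c\in\cS\cE|_{U_j},\ e\in E_j).
\]
We claim that
\[
h\delta c+\delta hc=-c,\qquad h(ac)+a(hc)=gfc.
\]
In the $I$-component of the first sum, the term omitting $i_k$ occurs with signs $(-1)^{p+k}$ and $(-1)^{p+k-1}$. Only the term omitting $j$ survives, and it is $-c_I$. In the second sum, $a_{i_0\dots i_k}c_{i_k\dots i_pj}$ occurs with sign exponents $p+(1-k)(p+1-k)$ and $(1-k)(p-k)+p-k$, which differ by $1$. Only $(-1)^pa_{Ij}c_j$ survives.

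Adding the two identities gives $gf=\id+Dh+hD$. So $gf$ is a chain map homotopic to the identity. Since $f$ is a surjective chain map, $g$ is a chain map too. Finally $fg=a_{jj}\simeq\id$.
\end{proof}

\begin{corollary}\label{cor:unit}
\leavevmode
\begin{itemize}
\item[(a)] If $\phi:\cE\to\cF$ is closed of degree $0$ and every $\phi_j$ is a quasi-isomorphism, then $\cS\phi$ is a quasi-isomorphism.
\item[(b)] The \v{C}ech augmentation $\tau:P\to\cS\cT P$, $x\mapsto(x|_{U_i})_i$, is a natural quasi-isomorphism.
\item[(c)] There is a natural closed morphism $\gamma:\cT\cS\cE\to\cE$ of degree $0$ whose components $\gamma_j$ are homotopy equivalences.
\end{itemize}
\end{corollary}

\begin{proof}
On $U_j$ we have $f\circ\cS\phi=\phi_j\circ f$ and $f\circ\tau=\id$, which gives (a) and (b). For (c), consider the natural chain map
\[
\Hom^\bullet_{\Tw(X)}(\cT P,\cE)\longrightarrow\Hom^\bullet_X(P,\cS\cE),\qquad u\longmapsto\cS u\circ\tau .
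\]
It sends $u$ to the map $x\mapsto(u_I(x|_{U_I}))_I$. Hence it is bijective, since $\iota_{I*}$ is right adjoint to restriction. Take $P=\cS\cE$ and let $\gamma$ correspond to the identity. Then $\gamma_j=f$.
\end{proof}

\subsection{Strong equivalences and twisted resolutions}

\begin{definition}
A quasi-isomorphism $F\to G$ of complexes on $U_i$ is \emph{strong} if
\[
\Hom^\bullet_{U_I}(E,F)\to\Hom^\bullet_{U_I}(E,G)
\]
is a quasi-isomorphism whenever $I$ begins with $i$ and $E$ is strictly perfect on $U_I$. A \emph{strong equivalence} of twisted complexes is a closed morphism $\phi$ of degree $0$ such that every $\phi_i$ is a strong quasi-isomorphism.
\end{definition}

Homotopy equivalences are strong, so $\gamma$ is a strong equivalence. A p-good cover provides many more.

\begin{lemma}\label{lem:strong}
If $\cU$ is p-good, then every quasi-isomorphism between complexes of quasi-coherent sheaves on $U_i$ is strong.
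\end{lemma}

\begin{proof}
We work on $U=U_I$. For vector bundles $V,W$ and $k\ge1$, condition (G2) gives $\operatorname{Ext}^k(V,W)=H^k(U,V^\vee\otimes W)=0$. By induction on the lengths of the complexes,
\begin{equation}\label{eq:KD}
\Hom_{K(U)}(E',E)=\Hom_{D(U)}(E',E)\qquad\text{for strictly perfect }E',E.
\end{equation}
After taking a cone and shifting, we must show that $v\simeq0$ for every chain map $v:E\to G$ from a strictly perfect complex to an acyclic complex of quasi-coherent sheaves. The projection $q:\operatorname{Cone}(v)[-1]\to E$ is a quasi-isomorphism with $vq\simeq0$. Its source is therefore perfect, and (G1) gives a quasi-isomorphism $s:E'\to\operatorname{Cone}(v)[-1]$ with $E'$ strictly perfect. By \eqref{eq:KD}, $qs$ is a homotopy equivalence. Hence $vqs\simeq0$ implies $v\simeq0$.
\end{proof}

Note that this argument does not require the quasi-coherent sheaves to form an abelian category.

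\begin{proposition}[Successive approximation]\label{prop:approx}
Let $\cF=(F,b)$ be a twisted complex.
\begin{itemize}
\item[(a)] A strong equivalence $\psi:\cF\to\cG$ induces a bijection $[\cE,\cF]\to[\cE,\cG]$ for every twisted perfect complex $\cE$.
\item[(b)] A family of strong quasi-isomorphisms $\phi_i:E_i\to F_i$, with all $E_i$ strictly perfect, extends to a strong equivalence $\phi:\cE\to\cF$ from a twisted perfect complex.
\end{itemize}
\end{proposition}

\begin{proof}
For families of complexes $E,F$ with differentials $a^{(0)},b^{(0)}$, put $\partial u=b^{(0)}u-(-1)^{|u|}ua^{(0)}$. Then
\begin{equation}\label{eq:gr}
\bigl(C^{(p)}(E,F),\partial\bigr)=\prod_{I=(i_0,\dots,i_p)}\Hom^\bullet_{U_I}(E_{i_p},F_{i_0})[-p].
\end{equation}
So if the $E_i$ are strictly perfect, composition with a family of strong quasi-isomorphisms induces a quasi-isomorphism on \eqref{eq:gr}.

(a) The cone of $\psi_*:C(E,F)\to C(E,G)$ is the product of its parts $N^{(p)}$ of \v{C}ech degree $p$. Its differential is $d=d_0+(\text{terms raising }p)$, and each $(N^{(p)},d_0)$ is acyclic by the preceding observation. If a cycle $z$ vanishes in \v{C}ech degrees $<p$, then $z^{(p)}=d_0w_p$ for some $w_p\in N^{(p)}$, and the cycle $z-dw_p$ vanishes in \v{C}ech degrees $\le p$. Repeating this gives $z=d(\sum_p w_p)$. So the cone is acyclic.

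(b) For any $a\in C(E,E)^1$ and $\phi\in C(E,F)^0$, consider the errors
\[
\Omega=\delta a+aa,\qquad\Theta=\delta\phi+b\phi-\phi a .
\]
The Leibniz rule and the equation $\delta b+bb=0$ give
\begin{equation}\label{eq:bianchi}
\delta\Omega+a\Omega-\Omega a=0,\qquad \delta\Theta+b\Theta+\Theta a+\phi\,\Omega=0 .
\end{equation}
Start with $a=(d_{E_i})_i$ and $\phi=(\phi_i)_i$, for which both errors vanish in \v{C}ech degree $0$. Suppose that they vanish in \v{C}ech degrees $<p$, where $p\ge1$. The cone of $\phi^{(0)}_*:C^{(p)}(E,E)\to C^{(p)}(E,F)$ is acyclic and has differential $(x,y)\mapsto(-\partial x,\ \phi^{(0)}x+\partial y)$. The part of \eqref{eq:bianchi} of \v{C}ech degree $p$ says that $(\Omega^{(p)},\Theta^{(p)})$ is a cycle in this cone. Therefore
\[
\Omega^{(p)}=-\partial x,\qquad\Theta^{(p)}=\phi^{(0)}x+\partial y
\]
for some $x,y$ of \v{C}ech degree $p$ and total degrees $1,0$. Replace $(a,\phi)$ by $(a+x,\phi-y)$. Up to terms of \v{C}ech degree $>p$, this adds $\partial x$ to $\Omega$ and subtracts $\phi^{(0)}x+\partial y$ from $\Theta$. The errors now vanish in \v{C}ech degrees $\le p$. Each \v{C}ech degree is corrected only once, so in the limit we obtain $a$ and $\phi$ with $\Omega=0$ and $\Theta=0$.

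It remains to see that $a_{ii}\simeq\id$. The equation $\Theta_{ii}=0$ gives $\phi_ia_{ii}\simeq b_{ii}\phi_i\simeq\phi_i$, and we may cancel $\phi_i$ because it is strong.
\end{proof}

\subsection{The inverse functor}\label{sec:inverse}

We now assume (Q). If $\cE$ is a twisted perfect complex, then $\cS\cE$ is perfect by Lemma \ref{lem:local}. Its terms are quasi-coherent, because the $E_i$ are bounded and so the product defining $(\cS E)^n$ is locally finite. Thus $\cS$ is a dg-functor $\Tw_\perf(X)\to\Qcoh_\perf(X)$.

\begin{theorem}[dg-enhancement]\label{thm:main}
If $\cU$ is p-good, this dg-functor induces an equivalence
\[
\cS:\Ho\Tw_\perf(X)\longrightarrow D_\perf(\Qcoh(X)).
\]
\end{theorem}

\begin{proof}
For each $P$ in $\Qcoh_\perf(X)$, use (G1), Lemma \ref{lem:strong} and Proposition \ref{prop:approx}(b) to choose a twisted perfect complex $\cR P$ and a strong equivalence $\rho:\cR P\to\cT P$. By Proposition \ref{prop:approx}(a), the pair $(\cR P,\rho)$ represents the functor $[-,\cT P]$ on $\Ho\Tw_\perf(X)$. By the Yoneda lemma, $\cR$ is then a functor on $\Ho\Qcoh_\perf(X)$, and $\rho$ is natural in $\Ho\Tw(X)$. If $u$ is a quasi-isomorphism, then $\cT u$ is a strong equivalence by Lemma \ref{lem:strong}, so $[-,\cT u]$ and hence $\cR u$ are invertible. We obtain a functor
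\[
\cR:D_\perf(\Qcoh(X))\longrightarrow\Ho\Tw_\perf(X).
\]

The strong equivalences $\rho$ and $\gamma$ give natural isomorphisms
\[
[-,\cR\cS\cE]\cong[-,\cT\cS\cE]\cong[-,\cE]
\]
of functors on $\Ho\Tw_\perf(X)$. Hence $\cR\cS\cong\id$.

In the other direction, Corollary \ref{cor:unit} gives quasi-isomorphisms, natural up to homotopy,
\begin{equation}\label{eq:zigzag}
\cS\cR P\xrightarrow{\ \cS\rho\ }\cS\cT P\xleftarrow{\ \tau\ }P .
\end{equation}
If $P$ is unbounded below, the terms of $\cS\cT P$ are infinite products and need not be quasi-coherent. So we well-order the indices and compose both arrows with the projection $\pi:\cS\cT P\to\check C(P)$ onto the total \v{C}ech complex formed with strictly increasing multi-indices. Locally there are only finitely many of these, so $\check C(P)$ has quasi-coherent terms by (Q). The ordered sheaf \v{C}ech complex of any sheaf is a resolution of that sheaf \cite[III, Lemma 4.2]{H}, and here its length is locally bounded. Thus $\pi\tau$, and with it $\pi$, is a quasi-isomorphism. The natural quasi-isomorphisms $\cS\cR P\to\check C(P)\leftarrow P$ lie in $\Qcoh_\perf(X)$, and they give $\cS\cR\cong\id$.
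\end{proof}

\begin{remark}
With its usual shifts and cones \cite[\S2.5]{W}, the dg-category $\Tw_\perf(X)$ is pre-triangulated. The equivalence comes from a dg-functor, so it is automatically exact.
\end{remark}

\section{COMPLEXES OF ARBITRARY $\cO_X$-MODULES}\label{sec:modules}

Under (Q), Theorem \ref{thm:B} is immediate from Theorem \ref{thm:main}. However, Lemma \ref{lem:local}, Corollary \ref{cor:unit} and Proposition \ref{prop:approx} do not mention quasi-coherence, and they give a stronger result.

We use the existence of K-injective resolutions \cite{Sp}. There is a functor $J:K(X)\to K(X)$ with a natural quasi-isomorphism $P\to JP$ such that $JP$ is \emph{K-injective}, which means that $\Hom_{K(X)}(-,JP)=\Hom_{D(X)}(-,JP)$. Restriction to an open set preserves K-injectivity, since it has an exact left adjoint.

Let $D_\cU\subset D_\perf(X)$ be the full subcategory of complexes whose restriction to each $U_i$ is isomorphic in $D(U_i)$ to a strictly perfect complex.

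\begin{theorem}\label{thm:modules}
Suppose that $H^k(U_I,V)=0$ for all $I$, all $k\ge1$ and all vector bundles $V$ on $U_I$. Then $\cS:\Ho\Tw_\perf(X)\to D_\cU$ is an equivalence.
\end{theorem}

\begin{proof}
The functor lands in $D_\cU$ by Lemma \ref{lem:local}. The hypothesis is all that was used to prove \eqref{eq:KD}. So if a complex $G$ on $U_i$ is either K-injective or homotopy equivalent to a strictly perfect complex, then
\[
H^n\Hom^\bullet_{U_I}(E,G)=\Hom_{D(U_I)}(E,G[n])
\]
for every strictly perfect $E$ on $U_I\subset U_i$. Consequently any quasi-isomorphism between two such complexes is strong.

Identify $D_\cU$ with the homotopy category of its K-injective objects, so that $\cS$ becomes $J\cS$. For such an object $P$, the isomorphisms $E_i\to P|_{U_i}$ in $D(U_i)$ are represented by chain maps, and these are strong. As in the proof of Theorem \ref{thm:main}, we obtain a functor $\cR$ and natural strong equivalences $\rho:\cR P\to\cT P$. The strong equivalences
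\[
\cR J\cS\cE\to\cT J\cS\cE\leftarrow\cT\cS\cE\to\cE
\]
give $\cR J\cS\cong\id$, by Proposition \ref{prop:approx}(a) and the Yoneda lemma. The diagram \eqref{eq:zigzag} gives $J\cS\cR\cong\id$.
\end{proof}

\begin{corollary}\label{cor:modules}
If $\cU$ is p-good and $D_\perf(\Qcoh(X))\to D_\perf(X)$ is essentially surjective, then $\cS:\Ho\Tw_\perf(X)\to D_\perf(X)$ is an equivalence.
\end{corollary}

\begin{proof}
Theorem \ref{thm:modules} applies by (G2). Essential surjectivity and (G1) give $D_\cU=D_\perf(X)$.
\end{proof}

\appendix

\section{DIRECT IMAGES OF QUASI-COHERENT SHEAVES}\label{app}

We go through the three kinds of spaces considered in \cite{W}.

\begin{itemize}
\item For an affine cover of a separated scheme, the $\iota_I$ are affine morphisms, so (Q) holds.

\item On a paracompact Hausdorff space with soft structure sheaf, such as a smooth manifold, every $\cO_X$-module $F$ is quasi-coherent, so (Q) holds. Indeed, cut-off functions show that $\Gamma(X,F)\otimes_{\cO_X(X)}\cO_X\to F$ is bijective on stalks.

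\item On complex manifolds, \cite{W} changes the meaning of ``quasi-coherent''. Section \ref{sec:proof} applies to any class of modules which satisfies (G1), (G2) and (Q), is defined by a local condition, contains the vector bundles, and is closed under finite direct sums. Independently of any such choice, Theorem \ref{thm:modules} applies to Stein covers, by Cartan's Theorem B.
\end{itemize}

For a general ringed space, (Q) does not follow from p-goodness and cannot be omitted from Theorem \ref{thm:A}.

\begin{example}\label{ex:sphere}
Let $X$ be the sphere $S^2$, with the constant sheaf $\mathbb R$ as structure sheaf. Let $\cU$ be a finite cover whose nonempty intersections are open discs. The quasi-coherent sheaves are the locally constant ones, and on $X$ and on each $U_I$ they are constant. It follows that $\cU$ is p-good, and that $D_\perf(\Qcoh(X))$ is the bounded derived category of finite-dimensional real vector spaces. In that category, an object $P$ with endomorphism ring $\mathbb R$ has $\Hom(P,P[2])=0$.

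On the other hand, the endomorphism complex of the twisted perfect complex $\cT\cO_X$ is the \v{C}ech complex of $\cU$ with real coefficients, which has $H^0=H^2=\mathbb R$. So the triangulated categories $\Ho\Tw_\perf(X)$ and $D_\perf(\Qcoh(X))$ are not equivalent.
\end{example}

\end{document}
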